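\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ol}{\overline}
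\newcommand{\df}[3]{R^{#1}D_{#2|#3}}

\title{Lifting Differential Operators on Direct Summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeffries proved that the differential operators on a Gorenstein graded direct summand of a polynomial ring over $\ZZ$ commute with reduction modulo almost all primes. We prove this for every pure subring of a smooth algebra, with no Gorenstein or graded hypothesis, and for all of the derived functors of differential operators. We then show that the operators lift modulo \emph{every} prime when the extension is module-finite, and more generally when each closed fiber has a component of the expected dimension. For the higher derived functors, exceptional primes do occur, even for cyclic quotient singularities.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic $p$, differential operators can be studied through the Frobenius map. Smith and Van den Bergh \cite{SVdB} used this to prove that many rings of differential operators are simple. To transport such results to characteristic zero, one has to know that the operators lift.

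Let $A$ be $\ZZ$ or, more generally, a localization of the ring of integers of a number field. For a nonzero prime $\p$ of $A$, write $k=A/\p$ and $\ol{R}=R\otimes_A k$. If $R$ is a finitely generated flat $A$-algebra, there is an injective map
\begin{equation}\label{eq:red}
D_{R|A}\otimes_A k\longrightarrow D_{\ol R|k}.
\end{equation}
Its cokernel is the $\p$-torsion in $\df{1}{R}{A}(R)$, where $\df{i}{R}{A}(-)$ is the $i$-th right derived functor of $D_{R|A}(R,-)$. Following \cite{Jef}, we call these the \emph{Smith--Van den Bergh functors}. There are analogous maps in every degree:
\begin{equation}\label{eq:redi}
\df{i}{R}{A}(R)\otimes_A k\longrightarrow \df{i}{\ol R}{k}(\ol R).
\end{equation}

Smith and Van den Bergh asked whether \eqref{eq:red} is onto for almost all $\p$ when the generic fiber of $R$ is a ring of invariants of a reductive group \cite[Question~5.1.2]{SVdB}. Jeffries \cite[Theorem~6.3]{Jef} showed that it is onto for almost all primes if $R$ is a Gorenstein graded direct summand of a polynomial ring over $\ZZ$; see \cite[Corollary~6.5]{Jef} for module-finite extensions. Jeffries and Singh \cite{JS} later found classical invariant rings for which \eqref{eq:red} is onto for no prime. Thus a splitting in characteristic zero alone is not enough. They also proved that \eqref{eq:red} is onto for all primes when $R$ is toric.

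Our first result retains only the purity hypothesis in Jeffries' theorem.

\begin{theoremx}[see Theorem~\ref{thm:generic}]\label{THM-A}
Let $R$ be a pure $A$-subalgebra of a smooth $A$-algebra; for instance, let $R$ be any $A$-subalgebra of a polynomial ring that is a direct summand as an $R$-module. For all but finitely many $\p$, the maps \eqref{eq:redi} are isomorphisms for all $i\geq 0$.
\end{theoremx}

One would like to discard no primes at all. In \cite{Jef} and in Theorem~\ref{THM-A}, the exceptional set comes from a theorem of Bhatt, Blickle, Lyubeznik, Singh, and Zhang \cite{BBLSZ} on torsion in local cohomology, and that theorem does have exceptional primes. A different argument gives the following.

\begin{theoremx}[see Theorem~\ref{thm:all}]\label{THM-B}
Let $R$ be a pure $A$-subalgebra of a smooth $A$-algebra $S$, and let $\p$ be any nonzero prime. Suppose that, for each maximal ideal $\m$ of $\ol R$, the ideal $\m\ol S$ has a minimal prime of the same height as $\m$. Then \eqref{eq:red} is an isomorphism.

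In particular, \eqref{eq:red} is an isomorphism for \emph{every} $\p$ if $S$ is module-finite over $R$, or if $R$ has relative dimension at most two.
\end{theoremx}

The residue characteristic is allowed to divide the degree of $S$ over $R$. When the degree of a finite extension is invertible, a theorem of Liu \cite[Theorem~1.2]{Liu} shows that $R$ is \'etale locally a tame quotient of a regular ring. Without that assumption the singularities can jump. In Example~\ref{ex:jump}, the ring $R[1/2]$ is a polynomial ring and $R/2R$ is singular, yet every operator on $R/2R$ lifts. Theorem~\ref{THM-B} also passes to suitable torus quotients (Corollary~\ref{cor:torus}), and this recovers the toric theorem of \cite{JS}.

For the higher functors, the exceptional set in Theorem~\ref{THM-A} cannot be removed.

\begin{theoremx}[see Theorem~\ref{thm:torsion}]\label{THM-C}
For every prime $p$ and every $i\geq 2$, there is a module-finite direct summand $R$ of a polynomial ring over $\ZZ$, generated by monomials, for which \eqref{eq:redi} is not surjective at $p$.
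\end{theoremx}

We do not know whether the hypothesis on fibers in Theorem~\ref{THM-B} is needed, nor what happens at the exceptional primes when $i=1$; see Question~\ref{question}.

\section{Differential operators and their derived functors}

\subsection*{Pure subrings}

An extension $R\subseteq S$ is \emph{pure} if $M\to M\otimes_R S$ is injective for all $R$-modules $M$. For $R$ Noetherian, this says that $R$ is a direct summand of each finitely generated $R$-submodule of $S$ that contains it. Suppose that $R$ is a pure $A$-subalgebra of a smooth $A$-algebra $S$. Then $R$ is finitely generated \cite{Has} and flat over $A$. The extension $\ol R\subseteq\ol S$ is again pure, both $R$ and $\ol R$ are normal \cite[\S6]{HR}, and the generic fiber of $R$ is Cohen--Macaulay \cite{Bou}.

\subsection*{Differential operators}

In this subsection, $A$ may be any Noetherian ring. Put $P=R\otimes_A R$, and let $\Delta$ be the kernel of the multiplication map $P\to R$. For $R$-modules $M$ and $N$, the ring $P$ acts on $\Hom_A(M,N)$, with the first factor acting on $N$ and the second on $M$. The module $D_{R|A}(M,N)$ of differential operators consists of the elements killed by a power of $\Delta$. We write $D_{R|A}(N)$ when $M=R$, and $D_{R|A}$ when $M=N=R$. One has
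\[ D_{R|A}(N)=\varinjlim\Hom_R(P/\Delta^{n},N). \]
Hence, for finitely generated $R$, the formation of $D_{R|A}$ commutes with \'etale and ind-\'etale extensions of $R$. If $R$ is smooth, each $P/\Delta^n$ is projective, so $D_{R|A}(-)$ is exact. See \cite[\S16]{EGA}.

If $R$ is finitely generated as an $A$-algebra and projective as an $A$-module, then
\begin{equation}\label{eq:svdb}
\df{i}{R}{A}(N)\cong H^i_\Delta(\Hom_A(R,N))
\end{equation}
by \cite[Proposition~2.2.2]{SVdB}. The next formula is a version of \cite[Theorem~4.1]{Jef} and is not new; see \cite{BZN} for an earlier case and \cite{Jia,JMMPQ} for more general treatments. We include a proof of the form that we use.

\begin{proposition}\label{prop:formula}
Suppose that $R$ is a finitely generated projective module over a polynomial subring $T=A[t_1,\dots,t_d]$. Put $\omega=\Hom_T(R,T)$, and let $\Delta_T\subseteq P$ be generated by the elements $t_j\otimes 1-1\otimes t_j$. For every $R$-module $N$,
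\[ \df{i}{R}{A}(N)\cong H^i_\Delta\big(H^d_{\Delta_T}(N\otimes_A\omega)\big)\cong H^{d+i}_\Delta(N\otimes_A\omega). \]
\end{proposition}

\begin{proof}
Since $T$ is smooth, $H^j_{\Delta_T}(\Hom_A(T,N))$ vanishes for $j>0$. For $j=0$ it is $D_{T|A}(N)$. The basis of divided power operators identifies this module with $H^d_{\Delta_T}(N\otimes_A T)$, naturally in $N$ and linearly over $T\otimes_A T$. The other local cohomology modules of $N\otimes_A T$ with support in $\Delta_T$ vanish.

Now tensor over $T$ with the projective module $\omega$, and use
\[ \Hom_A(R,N)\cong\Hom_A(T,N)\otimes_T\omega. \]
We find that the local cohomology of $\Hom_A(R,N)$ along $\Delta_T$ is concentrated in degree $0$, that of $N\otimes_A\omega$ is concentrated in degree $d$, and the two are isomorphic as $P$-modules. As $\Delta_T\subseteq\Delta$, the result follows from \eqref{eq:svdb} and the spectral sequence of $\Gamma_\Delta=\Gamma_\Delta\circ\Gamma_{\Delta_T}$.
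\end{proof}

\subsection*{Reduction modulo a prime}

Let $A$ be as in the introduction, and let $R$ be a finitely generated $A$-algebra that is projective over $A$. By \eqref{eq:svdb}, we have $\df{i}{R}{A}(\ol R)\cong\df{i}{\ol R}{k}(\ol R)$. The sequence $0\to\p\otimes_AR\to R\to\ol R\to0$ therefore gives exact sequences
\begin{equation}\label{eq:uct}
0\to\df{i}{R}{A}(R)\otimes_Ak\to\df{i}{\ol R}{k}(\ol R)\to\Tor_1^A\big(k,\df{i+1}{R}{A}(R)\big)\to0,
\end{equation}
whose first map is \eqref{eq:redi}; compare \cite[\S5.1]{SVdB}. For $i=0$, flatness of $R$ suffices.

\subsection*{Positive characteristic}

We write $q=p^e$ for powers of $p$. If $R$ is an $F$-finite algebra over a perfect field $k$ of characteristic $p$, then
\[ D_{R|k}(M,N)=\bigcup_q\Hom_{R^q}(M,N); \]
see \cite[\S2.5]{SVdB}. We put $D_S=\bigcup_q\End_{S^q}(S)$ for any $F$-finite ring $S$. The following consequences of Frobenius descent are standard.

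\begin{lemma}\label{lem:Dmod}
Let $(S,\n,\kappa)$ be an $F$-finite regular local ring, and let $M$ be a left $D_S$-module.
\begin{enumerate}
\item If $\lambda\in M\smallsetminus\n M$, there is an $S$-linear map $M\to\widehat S$ that sends $\lambda$ to $1$.
\item If $M$ is $\n$-torsion and $\dim S\geq2$, then $\Tor_1^S(\kappa,M)=0$.
\item If $r\in S$ is nonzero, then $1\in D_S\,r\,D_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $S$ is free over $S^q$, so $\End_{S^q}(S)$ is a matrix ring over $S^q$. By Morita equivalence, $M\cong S\otimes_{S^q}M_q$ for some $S^q$-module $M_q$. Hence $M/\n^{[q]}M$ and $(0:_M\n^{[q]})$ are free over $S/\n^{[q]}$.

(1) Choose a subset of $M$ that contains $\lambda$ and lifts a basis of $M/\n M$. It gives a basis of $M/\n^{[q]}M$ for every $q$. Take the coefficient of $\lambda$, and pass to the limit.

(2) The ring $S/\n^{[q]}$ is Artinian and Gorenstein, so $(0:_M\n^{[q]})$ is injective over it. By Baer's criterion and the Artin--Rees lemma, $M$ is an injective $S$-module. It is thus a sum of copies of $H^c_\n(S)$, where $c=\dim S$, and $\Tor_j^S(\kappa,H^c_\n(S))=0$ for $j\neq c$.

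(3) Choose $q$ with $r\notin\n^{[q]}$, and $\theta\in\Hom_{S^q}(S,S^q)$ with $\theta(r)=1$. If $\{b_j\}$ is a basis of $S$ over $S^q$ with dual basis $\{\theta_j\}$, then $1=\sum_j b_j\,\theta\, r\,\theta_j$.
\end{proof}

\section{Reduction at almost all primes}

The Gorenstein hypothesis is used in \cite{Jef} to realize $R\otimes_A\omega$ as a summand of a smooth algebra. In general, this can be arranged after deleting the divisors that map into the singular locus. The device of pulling back divisorial sheaves from the regular locus is taken from Zhuang's work on direct summands of klt singularities \cite{Zhu}.

\begin{lemma}\label{lem:div}
Let $R$ be a domain that is a pure subalgebra of a smooth $A$-algebra $S$, and let $\omega$ be a finitely generated reflexive $R$-module of rank one. There are an affine open subset $\Spec S'\subseteq\Spec S$, an invertible $S'$-module $L$, and an $R$-linear map $\omega\to L$ that is a filtered colimit of split injections.
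\end{lemma}

\begin{proof}
Let $U\subseteq\Spec R$ be the regular locus. Then $\omega$ is invertible on $U$, and $\Gamma(U,\omega)=\omega$. Let $W\subseteq\Spec S$ be the preimage of $U$, and put
\[ L=\Gamma(W,\omega\otimes_RS)=\varinjlim\Gamma(U,\omega\otimes_RS_\alpha), \]
where $S_\alpha$ runs over the finitely generated $R$-submodules of $S$ that contain $R$. A splitting of $R\to S_\alpha$ induces a splitting of $\omega\to\Gamma(U,\omega\otimes_RS_\alpha)$.

Delete from $\Spec S$ those irreducible components of the complement of $W$ that have codimension at most one. Since $S$ is regular, we have deleted some connected components and a Cartier divisor, so what remains is an affine scheme $\Spec S'$. The complement of $W$ in $\Spec S'$ has codimension at least two. The pullback of $\omega$ to $W$ extends to a line bundle on the regular scheme $\Spec S'$, and its module of sections is $L$.
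\end{proof}

\begin{theorem}\label{thm:generic}
Let $R$ be a pure $A$-subalgebra of a smooth $A$-algebra $S$. After inverting a nonzero element of $A$, every $\df{i}{R}{A}(R)$ is flat over $A$, and the maps \eqref{eq:redi} are isomorphisms for all $i$ and all $\p$.
\end{theorem}

\begin{proof}
As $R$ is normal, we may treat its factors separately and assume that it is a domain. Its generic fiber is Cohen--Macaulay, and so is projective over a Noether normalization. After inverting an element of $A$, Proposition~\ref{prop:formula} applies and gives
\[ \df{i}{R}{A}(R)\cong H^{d+i}_\Delta(R\otimes_A\omega), \]
with $\omega$ reflexive of rank one.

Choose $S'$ and $L$ as in Lemma~\ref{lem:div}. The map $R\otimes_A\omega\to S\otimes_AL$ is a filtered colimit of split injections of $P$-modules. Local cohomology commutes with filtered colimits, so $\df{i}{R}{A}(R)$ embeds in $H^{d+i}_\Delta(S\otimes_AL)$.

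The module $S\otimes_AL$ is finitely generated and projective over the smooth $A$-algebra $S\otimes_AS'$. By \cite[Theorem~4.3]{BBLSZ}, every local cohomology module of a smooth $A$-algebra has finitely many associated primes. Consequently, $H^{d+i}_\Delta(S\otimes_AL)$ has $\p$-torsion for only finitely many $\p$. It also vanishes for large $i$. After inverting one more element, all of the modules $\df{i}{R}{A}(R)$ are torsion-free, hence flat. Now apply \eqref{eq:uct}.
\end{proof}

\section{Reduction at every prime}

The operators that lift form a subring. We first prove, in characteristic $p$, that a subring with suitable properties must contain every operator. We then verify these properties for a minimal counterexample to Theorem~\ref{THM-B}.

\subsection*{A criterion in characteristic $p$}

In this subsection, $(R,\m)\subseteq(S,\n,\kappa)$ is a module-finite extension of $F$-finite strictly henselian local domains of characteristic $p$. We assume that $S$ is regular and that there is an $R$-linear retraction $\beta\colon S\to R$, which we view as an endomorphism of $S$. In particular, $R$ is normal. Put
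\[ \Lambda_q=\End_{R^q}(S),\qquad\Lambda=\End_R(S),\qquad\cE=\bigcup_q\Lambda_q. \]
The ring $\cE$ contains $D_S$. Products in $\cE$ are compositions, and elements of $S$ act by multiplication. Let $U\subseteq\Spec R$ be the regular locus, and let $Z$ be the preimage of $U$ in $\Spec(S\otimes_RS)$.

The first lemma is an instance of the principle, due to \`Alvarez Montaner, Blickle, and Lyubeznik \cite{ABL}, that a root of a unit $F$-module generates it as a $D$-module.

\begin{lemma}\label{lem:gen}
The ring $\cE$ is generated by $\Lambda$ as a $D_S$-bimodule.
\end{lemma}

\begin{proof}
Let $F\colon S\to S$ be the Frobenius map, and let $\Phi$ generate $\Hom_S(F_*S,S)$ over $F_*S$. The rule $\Theta(\lambda)=\Phi\lambda F$ defines an additive map $\Lambda\to\Lambda$, and $\Theta(b^p\lambda)=b\,\Theta(\lambda)$ for $b\in S\otimes_RS$. For such a map on a finitely generated module over a Noetherian ring, the images of the iterates stabilize \cite[Lemma~13.1]{Gab}, \cite[Proposition~2.14]{BB}. Choose $e_0$ with $\Theta^e(\Lambda)=\Theta^{e_0}(\Lambda)$ for all $e\geq e_0$.

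Let $\mu\in\Lambda_{p^{e_1}}$, and put $e=e_0+e_1$. Choose a basis $\{b_i\}$ of $S$ over $S^{p^e}$. There are elements $b_i'\in S$ with $1=\sum_i b_iF^e\Phi^eb_i'$. The map $\Phi^{e_1}b_i'\mu b_jF^{e_1}$ is $R$-linear. Therefore $\Phi^eb_i'\mu b_jF^e$ lies in $\Theta^{e_0}(\Lambda)=\Theta^e(\Lambda)$, and it equals $\Phi^e\lambda_{ij}F^e$ for some $\lambda_{ij}\in\Lambda$. It follows that
\[ \mu=\sum_{i,j}b_iF^e(\Phi^eb_i'\mu b_jF^e)\Phi^eb_j'=\sum_{i,j}(b_iF^e\Phi^e)\,\lambda_{ij}\,(F^e\Phi^eb_j'). \]
Finally, $F^e\Phi^e$ is linear over $S^{p^e}$, so it belongs to $D_S$.
\end{proof}

The second lemma is in the spirit of Lyubeznik's description of the highest Lyubeznik number in terms of connectedness in codimension one \cite{Lyu}.

\begin{lemma}\label{lem:key}
Suppose that $Z$ is connected. If $\lambda\in\Lambda$ and $\lambda(S)\subseteq\n$, then $\lambda\in\n\cE$.
\end{lemma}

\begin{proof}
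Put $B_q=S\otimes_{R^q}S$ and $B=S\otimes_RS$. Regard these as $S$-modules through the first factor, and write $(-)^*=\Hom_S(-,S)$. Then $\Lambda_q=B_q^*$, and the inclusion $\Lambda\subseteq\Lambda_q$ is dual to the surjection $B_q\to B$. The Cohen--Macaulay module $S$ is locally free over $R^q$ on $U$. Hence $B_q$ is locally free over $S$ on the preimage of $U$, whose complement has codimension at least two. Thus $\Lambda_q^*=B_q^{**}$ is the finite $S$-algebra
\[ \widetilde B_q=\Gamma(U,B_q). \]
In particular, $\Lambda^*$ is $\widetilde B=\Gamma(Z,\cO_Z)$.

Since $Z$ is connected and $S$ is henselian, $\widetilde B$ is local. Its residue field is purely inseparable over the separably closed field $\kappa$. We may therefore fix $q$ such that the $q$-th power of every element of $\widetilde B$ lies in $S+\n\widetilde B$.

Let $\{b_i\}$ be a basis of $S$ over $S^q$. The homomorphism $B\to B_q$ given by $a\otimes b\mapsto a^q\otimes b^q$ makes $B_q$ a free $B$-module on the elements $b_i\otimes b_j$. Taking sections over $U$, we see that $\widetilde B_q$ is free over $\widetilde B$ on the same elements. The composite $\widetilde B\to\widetilde B_q\to\widetilde B$ is the $q$-th power map. So the image of $\widetilde B_q$ in $\widetilde B$ is contained in the sum of $\n\widetilde B$ and the image of $B$.

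An element $a\otimes b$ of $B$ pairs with $\lambda$ to give $a\lambda(b)\in\n$. We conclude that $\theta(\lambda)\in\n$ for every $\theta\in\Lambda_q^*$.

If $\lambda\notin\n\cE$, Lemma~\ref{lem:Dmod}(1) gives an $S$-linear map $\cE\to\widehat S$ that sends $\lambda$ to $1$. Its restriction to the finitely generated module $\Lambda_q$ is an element of $\Lambda_q^*\otimes_S\widehat S$, and so sends $\lambda$ into $\n\widehat S$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that $\dim S\geq2$ and that $Z$ is connected. Let $\cN\subseteq\cE$ be a subring that contains $D_S$ and $\beta$. Suppose that, for each $\mu\in\cE$, one has $\m^a\beta\mu\beta\subseteq\cN$ for some $a$. Then $\cN=\cE$.
\end{proposition}

\begin{proof}
Let $Q$ be the $\cN$-bimodule $\cE/\cN$, and let $I\subseteq\Lambda\cap\cN$ be the $S$-bimodule generated by $\beta$.

\emph{Step 1: $Q$ is $\n$-torsion as a left module.} Let $K\subseteq K'$ be the fraction fields of $R$ and $S$. The space $\Hom_K(K',K)$ is one-dimensional over $K'$, so $I\otimes_RK=\End_K(K')$. Hence $I$ contains a nonzero element of $R$. By Lemma~\ref{lem:Dmod}(3), we can write $1=\sum_i a_i\beta a_i'$ with $a_i,a_i'\in D_S$. (This is the mechanism behind the simplicity theorems of \cite{SVdB}.) Every $\mu\in\cE$ then satisfies
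\[ \mu=\sum_{i,j}a_i\big(\beta a_i'\mu a_j\beta\big)a_j'. \]
Each element of $\cN$ commutes with $R^q$ for large $q$, so the left $\m$-torsion elements of $Q$ form a sub-bimodule. By hypothesis it contains the class of each $\beta a_i'\mu a_j\beta$. It is thus all of $Q$, and $\m S$ is $\n$-primary.

By Lemma~\ref{lem:Dmod}(2), it follows that $\Tor_1^S(\kappa,Q)=0$, and therefore
\begin{equation}\label{eq:saturated}
\cN\cap\n\cE=\n\cN.
\end{equation}

\emph{Step 2: $1\in I+\n\cN$.} The extension of residue fields of $R\subseteq S$ is purely inseparable, so $\kappa\otimes_RS$ is an Artinian local $\kappa$-algebra with residue field $\kappa$. Its $\kappa$-dual $\Hom_R(S,\kappa)$ therefore has a simple socle, spanned by the quotient map $S\to\kappa$. The image of $I$ in $\Hom_R(S,\kappa)$ is a submodule, and it is nonzero because $\beta(1)=1$. So it contains the quotient map. In other words, there is $\gamma\in I$ with $(1-\gamma)(S)\subseteq\n$. Lemma~\ref{lem:key} and \eqref{eq:saturated} give $1-\gamma\in\n\cN$.

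\emph{Step 3: $\Lambda\subseteq\cN$.} Let $Q_1$ be the image of $\Lambda$ in $Q$. For $\lambda\in\Lambda$ and $s\in S$, one has
\[ \lambda\circ s\circ\beta=\lambda(s)\,\beta\in\cN. \]
Thus $Q_1I=0$. Elements of $\Lambda$ commute with $R$, so Step~1 shows that $Q_1$ is $\n$-torsion as a right $S$-module too. If $Q_1\neq0$, choose a nonzero $\xi\in Q_1$ with $\xi\n=0$. Then $\xi$ is killed on the right by $I$ and by $\n\cN$, which contradicts Step~2.

Hence $\cN$ contains $\Lambda$ and $D_S$. By Lemma~\ref{lem:gen}, $\cN=\cE$.
\end{proof}

\subsection*{Mixed characteristic}

Fix $\p$, and let $V=A_\p$, with uniformizer $\pi$. By a \emph{germ} we mean the strict henselization of a finitely generated flat $V$-algebra at a prime containing $\pi$. A germ is \emph{smooth} if its reduction modulo $\pi$ is regular. Since $k$ is perfect, this means that the algebra is smooth at the given prime. Germs are excellent, and their reductions are $F$-finite. For a germ $R$, put
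\[ C(R)=\operatorname{coker}\big(D_{R|V}\to D_{\ol R|k}\big), \]
regarded as a left $\ol R$-module. It vanishes if $R$ is smooth. For a prime $\q$ containing $\pi$, one has $C(R)\otimes_RR_\q^{\mathrm{sh}}\cong C(R_\q^{\mathrm{sh}})$.

We use Grothendieck's connectedness theorem in the following form \cite[XIII, Th\'eor\`eme~2.1]{SGA2}. If $T$ is a complete local domain of dimension $c+1\geq 3$, and $\pi$ is a nonzero nonunit, then $\Spec(T/\pi T)$ stays connected when a closed subset of dimension at most $c-2$ is removed. The same holds for an excellent normal local domain, because its completion is a domain.

\begin{theorem}\label{thm:local}
Let $R\subseteq S$ be a module-finite extension of germs, with $S$ smooth. If there is an $R$-linear retraction $\beta\colon S\to R$, then $C(R)=0$.
\end{theorem}

\begin{proof}
Suppose not. Among the counterexamples with the smallest rank $[S:R]$, choose one with $\dim R$ minimal. The rings $R$ and $\ol R$ are normal domains. Put $c=\dim\ol R$. Then $c\geq2$, since $R$ is not smooth. Let $U\subseteq\Spec\ol R$ be the regular locus; its complement has dimension at most $c-2$.

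\emph{Step 1: $C(R)$ is supported at the maximal ideal.} Let $\q$ be a nonmaximal prime that contains $\pi$. The ring $S\otimes_RR_\q^{\mathrm{sh}}$ is a finite product of smooth germs. As $\beta(1)=1$, the map $\beta$ sends the identity element of one of the factors to a unit. So $R_\q^{\mathrm{sh}}$ is a direct summand of that factor, whose rank is at most $[S:R]$. By minimality, $C(R_\q^{\mathrm{sh}})=0$.

\emph{Step 2: no normal ring $R'$ with $R\subsetneq R'\subseteq S$ is \'etale over $R$ in codimension one.} Suppose that $R'$ is such a ring. It is a germ, since it descends to an \'etale neighborhood. The trace generates $\Hom_R(R',R)$ over $R'$. By adjunction, $\beta=\operatorname{Tr}\circ\beta'$ for some $R'$-linear map $\beta'\colon S\to R'$. The trace carries the maximal ideal of $R'$ into that of $R$, so $\beta'(1)$ is a unit. Hence $R'$ is a direct summand of $S$. It follows that $\ol{R'}$ is normal and, by minimality, that $C(R')=0$.

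By purity of the branch locus, $R'$ is \'etale over the regular locus of $R$. So $\ol{R'}$ is \'etale over $U$. Any $\delta\in D_{\ol R|k}$ therefore extends to a differential operator on $\Gamma(U,\ol{R'})=\ol{R'}$. Lift this extension to $\delta'\in D_{R'|V}$. Then $\beta\circ\delta'|_R$ lifts $\delta$. Thus $C(R)=0$, a contradiction.

\emph{Step 3: the preimage $Z$ of $U$ in $\Spec(\ol S\otimes_{\ol R}\ol S)$ is connected.} The fraction fields have characteristic zero. Let $T$ be the integral closure of $R$ in a Galois closure of the fraction field of $S$. It is an excellent normal local domain, finite over $R$. Write $R=T^G$ and $S=T^H$. Let $G_0$ be the normal subgroup of $G$ generated by the inertia groups of the height one primes of $T$. The ring $T^{G_0H}\subseteq S$ is \'etale over $R$ in codimension one \cite[Chapitre~X]{Ray}. By Step~2, $G=G_0H$.

Let $W$ be the preimage of $U$ in $\Spec\ol T$. It is connected, by the connectedness theorem. For $g\in G$, the homomorphism $a\otimes b\mapsto a\,g(b)$ gives a morphism $W\to Z$; call its image $Z_g$. These connected sets cover $Z$, since $G$ acts transitively on the geometric fibers of $\Spec T\to\Spec R$. Also, $Z_{gh}=Z_g$ for $h\in H$.

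Let $\sigma$ lie in the inertia group of a height one prime $\mathfrak P$. The closed set defined by $\mathfrak P+\pi T$ has dimension at least $c-1$, so it meets $W$. On this set, the morphisms attached to $g$ and to $\sigma g$ agree. Hence $Z_g\cap Z_{\sigma g}\neq\varnothing$. Since $G=G_0H$, the scheme $Z$ is connected.

\emph{Step 4: conclusion.} Apply Proposition~\ref{prop:criterion} to $\ol R\subseteq\ol S$, taking for $\cN$ the image of
\[ D_{R|V}(S,S)\longrightarrow D_{\ol R|k}(\ol S,\ol S)=\cE. \]
This is a subring that contains the reduction $\ol\beta$ of $\beta$. It contains $D_{\ol S}$, because $S$ is smooth. For $\mu\in\cE$, we have $\ol\beta\mu\ol\beta=\delta\ol\beta$ with $\delta\in D_{\ol R|k}$. By Step~1, a power of the maximal ideal multiplies $\delta$ into operators that lift, and so multiplies $\delta\ol\beta$ into $\cN$. The proposition now gives $\cN=\cE$.

Thus, for any $\delta\in D_{\ol R|k}$, the operator $\delta\ol\beta$ lifts to some $\widetilde\mu\in D_{R|V}(S,S)$. Then $\beta\circ\widetilde\mu|_R$ lifts $\delta$. So $C(R)=0$, a contradiction.
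\end{proof}

\begin{theorem}\label{thm:all}
Let $R$ be a pure $A$-subalgebra of a smooth $A$-algebra $S$. Suppose that, for each maximal ideal $\m$ of $\ol R$, the ideal $\m\ol S$ has a minimal prime of height $\operatorname{ht}\m$. Then \eqref{eq:red} is an isomorphism. The hypothesis holds if $S$ is module-finite over $R$, or if $\dim\ol R\leq2$.
\end{theorem}

\begin{proof}
Fix $\m$, put $c=\operatorname{ht}\m$, and let $R_1$ be the germ of $R$ at $\m$. It suffices to show that $C(R_1)=0$.

Let $Y$ be a component of $V(\m\ol S)$, with its reduced structure, of codimension $c$ in $\Spec\ol S$. Choose a closed point $\n$ at which $Y$ is regular and which lies on no other component. Choose $t_1,\dots,t_r\in S$ that restrict to a regular system of parameters of $Y$ at $\n$. They are part of a regular system of parameters of $\ol S_\n$. So the germ $S_1$ of $S/(t_1,\dots,t_r)$ at $\n$ is smooth, of dimension $c+1$. The point $\n$ is isolated in its fiber in $\Spec S/(t_1,\dots,t_r)$, so $S_1$ is module-finite over $R_1$. Both rings are domains of dimension $c+1$, and hence $R_1\subseteq S_1$.

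The ring $S_2=R_1\otimes_RS$ is regular, and $R_1\to S_2$ is pure. The map $S_2\to S_2\otimes_{R_1}S_1$ is module-finite and surjective on spectra, hence injective. It splits, because every module-finite extension of a regular ring splits \cite{And}. So $R_1\to S_2\otimes_{R_1}S_1$ is pure. Therefore $R_1\to S_1$ is pure and, being module-finite, it splits. Theorem~\ref{thm:local} gives $C(R_1)=0$.

If $S$ is module-finite over $R$, some component of $\Spec\ol S$ maps onto the component of $\Spec\ol R$ through $\m$. A point of this component over $\m$ is a minimal prime of $\m\ol S$ of height $c$.

Finally, let $c\leq2$. Minimal primes of $\m\ol S$ have height at most $c$, and $H^c_\m(\ol S)\neq0$ by purity. This settles the case $c=0$. If $c$ is $1$ or $2$ and all minimal primes had smaller height, then $V(\m\ol S)$ would be open and closed, or would have affine complement, respectively. In either case $H^c_\m(\ol S)$ would vanish.
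\end{proof}

\begin{example}\label{ex:jump}
In $S=\ZZ[u,v,s]$, put
\[ x=u^2,\qquad y=v^2,\qquad z=uv+2s,\qquad w=s^2+uvs. \]
These elements satisfy $z^2-xy=4w$. Let $R=\ZZ[x,y,z,w]/(z^2-xy-4w)$. Then
\[ R[s]/(s^2-zs+w)\cong\ZZ[x,y,z,s]/\big((z-2s)^2-xy\big)\cong\ZZ[u^2,uv,v^2,s]. \]
This ring is free over $R$ on $1$ and $s$, and it is a direct summand of $S$. So $R$ is a module-finite graded direct summand of $S$.

The ring $R[1/2]$ is a polynomial ring, while $R/2R=\mathbb F_2[x,y,z,w]/(z^2-xy)$ is singular along a line. By Theorem~\ref{thm:all}, every differential operator on $R/2R$ nevertheless lifts to $R$.
\end{example}

The hypothesis on fibers fails for many torus quotients, such as the cone over $\mathbb P^1\times\mathbb P^1$. These can be handled separately.

\begin{corollary}\label{cor:torus}
Let $R'$ be a $\ZZ^r$-graded $A$-algebra that satisfies the hypotheses of Theorem~\ref{thm:all}, and let $R$ be its degree zero part. Suppose that an open subset $W\subseteq\Spec\ol{R'}$, with complement of codimension at least two, is a $\mathbb G_m^r$-torsor over an open subset $U\subseteq\Spec\ol R$. Then \eqref{eq:red} is an isomorphism for $R$.
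\end{corollary}

\begin{proof}
Let $\delta$ be an $\ol R^{\,q}$-linear endomorphism of $\ol R$. Locally on $U$, write $\cO_W=\cO_U[t_1^{\pm1},\dots,t_r^{\pm1}]$. Send $ft^a$ to $\delta(f)t^a$ if $a\in q\ZZ^r$, and to zero otherwise. This map is $\cO_W^q$-linear, and it does not depend on the trivialization. As $\ol{R'}=\Gamma(W,\cO_W)$ by normality, we obtain a differential operator on $\ol{R'}$ that extends $\delta$. Lift it to $R'$, restrict it to $R$, and project to degree zero.
\end{proof}

For a normal semigroup ring, take $R'$ to be the part of the Cox ring whose degrees lie in a complement to the torsion subgroup of the class group. This recovers the toric theorem of \cite{JS}.

\section{Torsion in the higher functors}

We now realize the cohomology of an arbitrary finite simplicial complex inside the Smith--Van den Bergh functors of a cyclic quotient singularity. Triangulations have long been used to produce torsion in local cohomology \cite{Rei,SW}. Related computations for finite group quotients over a field appear in \cite{DJ}.

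Let $p$ be a prime, and let $\Sigma$ be a simplicial complex on $\{1,\dots,n\}$ with minimal nonfaces $B_1,\dots,B_r$. Choose distinct primes $\ell_1,\dots,\ell_r$ larger than $n$ and $p$, and let $\ell$ be their product. Put
\[ M=\Big\{v\in\ZZ^n \ \Big|\ \sum_{i\in B_j}v_i\equiv0 \pmod{\ell_j}\text{ for all }j\Big\}, \]
and let $R_\Sigma=\ZZ[M\cap\NN^n]$. This is a module-finite direct summand of $\ZZ[x_1,\dots,x_n]$. It is the ring of invariants of a diagonal action of $\mu_\ell$.

\begin{theorem}\label{thm:torsion}
For every $i$, the reduced cohomology group $\widetilde H^{i-1}(\Sigma;\ZZ_p)$ is a direct summand of $\df{i}{R_\Sigma}{\ZZ}(R_\Sigma)\otimes\ZZ_p$.
\end{theorem}

\begin{proof}
Let $R=R_\Sigma\otimes\ZZ_p$, and write $D(-)$ for $D_{R|\ZZ_p}(-)$. The ring $R$ is free over $T=\ZZ_p[x_1^\ell,\dots,x_n^\ell]$, and the same holds over $\ZZ$. By Proposition~\ref{prop:formula} and flat base change, we may work with $R$.

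For $B\subseteq\{1,\dots,n\}$, let $N_B$ be the quotient of $\ZZ_p[M]$ by the span of the monomials $x^w$ with $w_i\geq0$ for some $i\in B$. The modules $N^j=\bigoplus_{|B|=j}N_B$ form a complex under the signed quotient maps. In degree $w$, it is the augmented cochain complex of the full simplex on $\{i\mid w_i<0\}$. So $N^\bullet$ is a resolution of $R$.

\emph{Step 1: each $N_B$ is acyclic for $D(-)$.} Put $L=H^n_{\Delta_T}(N_B\otimes_{\ZZ_p}\omega)$. By Proposition~\ref{prop:formula}, we must show that $H^j_\Delta(L)=0$ for $j>0$. The module $L$ is a module over the ring $P'$ obtained from $P$ by inverting $x_i^\ell\otimes1$ for $i\notin B$. It is torsion for the ideal
\[ J=\Delta_T+(x_i^\ell\otimes1\mid i\in B). \]
It is enough to show that $\Delta\subseteq\sqrt J$ in the localization of $P'$ at any prime containing $\Delta$.

Let $v\in M\cap\NN^n$, and put $a=x^v\otimes1$ and $b=1\otimes x^v$. Then $a^\ell-b^\ell\in\Delta_T$. If $v_i>0$ for some $i\in B$, both $a$ and $b$ lie in $\sqrt J$. Otherwise $a$ is a unit. In that case $\sum_j a^jb^{\ell-1-j}$, which is congruent to $\ell a^{\ell-1}$ modulo $\Delta$, is a unit in the localization, and so $a-b\in J$. The elements $a-b$ generate $\Delta$, which proves the claim.

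It follows that $\df{i}{R}{\ZZ_p}(R)=H^i(D(N^\bullet))$.

\emph{Step 2: a map into $D(N^\bullet)$.} Put $\mathbf 1=(1,\dots,1)$, $u=(\ell-1)\mathbf 1$, and
\[ M_B=\{v\in M\cap\NN^n\mid v_i=\ell-1\text{ for all }i\in B\}. \]
If $B$ contains some $B_j$, then $M_B$ is empty, because $\ell_j$ does not divide $|B_j|$. Otherwise $M_B$ is nonempty, by the Chinese remainder theorem. Thus $M_B\neq\varnothing$ exactly when $B\in\Sigma$.

Define $\delta\colon R\to\ZZ_p[M]$ by
\[ \delta(x^v)=\prod_{i=1}^n\binom{v_i}{\ell-1}\cdot x^{v-\ell\mathbf 1}. \]
It is a monomial times a divided power operator, so it is a differential operator. Let $\delta_B\in D(N_B)$ be its composite with the quotient map. If $\delta_B(x^v)\neq0$, then $v\in M_B$. Hence $\delta_B=0$ for $B\notin\Sigma$.

Let $C^\bullet$ be the augmented cochain complex of $\Sigma$ over $\ZZ_p$, with a basis element $e_B$ in degree $|B|$ for each $B\in\Sigma$. Then $H^i(C^\bullet)=\widetilde H^{i-1}(\Sigma;\ZZ_p)$. By the previous paragraph, $e_B\mapsto\delta_B$ defines a map of complexes $C^\bullet\to D(N^\bullet)$.

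\emph{Step 3: a retraction.} Let $B\in\Sigma$, and let $\eta\in D(N_B)$ have order at most $s$. For $v\in M_B$, let $\phi_\eta(v)\in\ZZ_p$ be the coefficient of $x^{v-\ell\mathbf 1}$ in $\eta(x^v)$. We claim that $\phi_\eta$ is uniformly continuous in the $p$-adic topology.

Let $w\in M\cap\NN^n$ vanish on $B$. Then $x^w$ acts bijectively on $N_B$. Put $\tau(\eta)=x^{-w}\eta x^w$. The map $\tau-1$ lowers order, and $\phi_{\tau(\eta)}(v)=\phi_\eta(v+w)$. Therefore
\[ \phi_\eta(v+p^tw)-\phi_\eta(v)=\sum_{j=1}^s\binom{p^t}{j}\phi_{(\tau-1)^j\eta}(v), \]
which tends to zero as $t\to\infty$, uniformly in $v$ and $w$. If $v,v'\in M_B$ are congruent modulo $p^t$, then $(v-v')/p^t\in M$, because $p\nmid\ell$. So $v+p^tw=v'+p^tw'$ for some $w$ and $w'$ as above. This proves the claim.

The set $M_B$ is nonempty, and it is stable under adding $\ell$ to any coordinate outside $B$. It is therefore dense in $\{v\in\ZZ_p^n\mid v_i=\ell-1\text{ for }i\in B\}$, a set that contains $u$. Extend $\phi_\eta$ by continuity, and send $\eta$ to $\phi_\eta(u)e_B$. Send $D(N_B)$ to zero when $B\notin\Sigma$.

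If $B\subseteq B'\in\Sigma$, the function attached to the image of $\eta$ in $D(N_{B'})$ is the restriction of $\phi_\eta$. So we have defined a map of complexes $D(N^\bullet)\to C^\bullet$. It sends $\delta_B$ to $e_B$, and hence $C^\bullet$ is a direct summand of $D(N^\bullet)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM-C}]
For $i\geq2$, let $\Sigma$ triangulate a Moore space with $\widetilde H^i(\Sigma;\ZZ)=\ZZ/p$. By Theorem~\ref{thm:torsion}, the module $\df{i+1}{R_\Sigma}{\ZZ}(R_\Sigma)$ has $p$-torsion. Now apply \eqref{eq:uct}.
\end{proof}

For example, the six-vertex triangulation of the real projective plane gives a cyclic quotient singularity of relative dimension six for which \eqref{eq:redi} is not surjective when $i=p=2$. The groups $\widetilde H^0$ and $\widetilde H^1$ are torsion-free, so the construction gives no such example when $i\leq1$. The following remains open.

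\begin{question}\label{question}
Let $R$ be a pure subalgebra of a smooth $A$-algebra. Is \eqref{eq:red} an isomorphism for every $\p$, with no hypothesis on the fibers? Is \eqref{eq:redi} an isomorphism for every $\p$ when $i=1$?
\end{question}

By Theorems~\ref{thm:generic} and~\ref{thm:all}, a counterexample to the first question could fail at only finitely many primes. It would have relative dimension at least three, and it would not be a module-finite summand of any smooth algebra.

\end{document}
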